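\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Cl}{\mathrm{Cl}}

\title[Monotone patterns in skew shapes]{Inequalities for monotone patterns in skew shapes, using open arc diagrams and switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Ferrers shape, the increasing and the decreasing pattern of length $k$ are avoided by equally many transversals. Jel\'inek and Karpilovskij conjectured that in a skew shape this equality becomes an inequality, as was known for $k=2$. We prove their conjecture for every $k$, and we establish the same inequality for symmetric transversals. To do so we evaluate open arc diagrams in a Clifford algebra, replacing each open arc by a switch. This resembles a construction of Courtiel, Fusy, Lepoutre and Mishna for Weyl chamber walks. It follows that, among layered patterns of a given length, the monotone one has the fewest avoiders of every size, and we determine when the count is the same for all sizes. We also obtain an analogue of this inequality for involutions.
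\end{abstract}
\maketitle

\section{Introduction}

A reflection exchanges the permutations that avoid the increasing pattern $\iota_k=12\cdots k$ with those that avoid the decreasing pattern $\delta_k=k\cdots21$. The two families remain equinumerous when the permutations must be drawn inside a Ferrers shape~\cite{BWX,Krat}, a fact which also expresses the symmetry between crossings and nestings of matchings~\cite{Chen}. The balance is lost when two opposite corners of the domain are missing, see Figure~\ref{fig:dent}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\foreach \s/\a/\b/\c in {0/1/2/3,5/1/3/2,10/2/1/3}{
\begin{scope}[xshift=\s cm]
\draw (0,0) grid (2,2); \draw (1,1) grid (3,3);
\fill (0.5,\a-0.5) circle (.18);
\fill (1.5,\b-0.5) circle (.18);
\fill (2.5,\c-0.5) circle (.18);
\end{scope}}
\end{tikzpicture}
\caption{The three transversals of the shape $D_2$. Only the first avoids $\delta_2$. The other two avoid $\iota_2$, since none of their increasing pairs spans a rectangle of the shape.}
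\label{fig:dent}
\end{figure}

We show that the bias always goes in this direction. We attach a vector to each arc diagram. The diagrams avoiding $\delta_k$ give independent vectors, while those avoiding $\iota_k$ span everything that can be drawn in the domain. The difficulty lies with symmetric transversals, that is, involutions, whose fixed points are the \emph{open arcs} of the diagram. No comparison can preserve the number of open arcs: in a square, the only involution avoiding $\delta_2$ is the identity, and the only one avoiding $\iota_2$ is the reversal.

Our treatment of open arcs resembles that of Courtiel, Fusy, Lepoutre and Mishna~\cite{CFLM}. They delete the open arcs of a diagram, keep a mark at each of their positions, and read the marks as \emph{switches}, each of which reflects the rest of a walk across a wall. Standard Young tableaux of height at most $2h$ are thereby turned into walks of type D from $(\frac12,\dots,\frac12,\frac12)$ to $(\frac12,\dots,\frac12,\pm\frac12)$. These points are the highest weights of the two half-spin modules, and Clifford multiplication by a vector exchanges the two modules. Borrowing their term, we let the switch at position $i$ be the multiplication by a vector $v_i$. Two switches can then be traded for a closed arc, and $\iota_k$ and $\delta_k$ become the two extreme terms of a single relation.

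\subsection{Inequality for transversals}

We identify a permutation $w$ of $[n]=\{1,\dots,n\}$ with its set of points $(x,w(x))$, the $y$-axis pointing north. A \emph{skew shape} is a set $S\subseteq[n]^2$ which contains a rectangle whenever it contains its northwest and southeast corners. Equivalently, $S$ is the difference of two Ferrers shapes anchored at the northwest corner. Skew shapes are closed under intersection, and under deletion of rows and columns.

A \emph{transversal} of $S$ is a permutation of $[n]$ whose points lie in $S$. An \emph{occurrence in $S$} of a pattern $\tau$ is a set of these points which is ordered as $\tau$ and whose bounding rectangle lies in $S$. For $\tau=\delta_k$ the last condition is automatic. We write $\Tr(S,\tau)$ for the number of transversals with no occurrence of $\tau$ in $S$, and $\Av_n(\tau)$ for this number when $S=[n]^2$. The following result, proved in Section~\ref{sec:closed}, settles the conjecture stated in~\cite{JK}.

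\begin{theorem}\label{thm:skew}
For every skew shape $S$ and every $k\geq1$, we have $\Tr(S,\delta_k)\leq\Tr(S,\iota_k)$.
\end{theorem}

The case $k=2$ follows from work of Burstein and Pantone~\cite{BP}. Jel\'inek and Karpilovskij~\cite{JK} extended that case to $01$-fillings, and proved equality for all $k$ when $S$ does not contain the shape of Figure~\ref{fig:dent}. As far as we know, the conjecture was open for every $k\geq3$.

Let $\alpha\oplus\beta$ (resp. $\alpha\ominus\beta$) be the permutation obtained by placing $\beta$ northeast (resp. southeast) of $\alpha$. A pattern is \emph{layered} if it has the form $\delta_{a_1}\oplus\cdots\oplus\delta_{a_r}$.

\begin{theorem}\label{thm:layered}
Let $\sigma=\delta_{a_1}\oplus\cdots\oplus\delta_{a_r}$ have length $\ell$. Then $\Av_n(\sigma)\geq\Av_n(\iota_\ell)$ for every $n$. If $a_i=1$ for all $1<i<r$, equality holds for every $n$. Otherwise the inequality is strict for every $n\geq\ell+3$.
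\end{theorem}

The equality case is due to Backelin, West and Xin~\cite{BWX}. The inequality was proved by B\'ona~\cite{Bona97} for $\sigma=1324$, and Stankova~\cite{Stan} compared $132\oplus\tau$ with $123\oplus\tau$ for every $\tau$. For general layered patterns, B\'ona~\cite{Bona05} obtained the inequality between exponential growth rates.

\subsection{Inequality for symmetric transversals}

A skew shape is \emph{symmetric} if it is invariant under the transposition $(x,y)\mapsto(y,x)$. We write $\Inv(S,\tau)$ for the number of involutions among the transversals counted by $\Tr(S,\tau)$, and $I_n(\tau)$ for this number when $S=[n]^2$. Our second main result is proved in Section~\ref{sec:open}.

\begin{theorem}\label{thm:sym}
For every symmetric skew shape $S$ and every $k\geq1$, we have $\Inv(S,\delta_k)\leq\Inv(S,\iota_k)$.
\end{theorem}

\begin{theorem}\label{thm:inv}
Let $\sigma=\iota_{a_1}\ominus\cdots\ominus\iota_{a_r}$ be an involution of length $\ell$, so that $a_i=a_{r+1-i}$. Then $I_n(\sigma)\geq I_n(\delta_\ell)$ for every $n$. If $r\geq3$ is odd and $a_{(r+1)/2}\geq2$, the inequality is strict for every $n\geq\ell+3$.
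\end{theorem}

Theorems~\ref{thm:layered} and~\ref{thm:inv} are derived in Section~\ref{sec:patterns}. Earlier general results on involutions concern equalities, see Bousquet-M\'elou and Steingr\'imsson~\cite{BMS} and Dukes \emph{et al.}~\cite{DJMR}. The position of the axis of symmetry matters. The tables in~\cite{BHPV} give $I_7(4321)=127<128=I_7(4231)$, in accordance with Theorem~\ref{thm:inv}, but also $I_7(1234)=127>126=I_7(1324)$. Hence Theorem~\ref{thm:layered} itself is false for involutions.

Theorem~\ref{thm:skew} involves only closed diagrams, so switches are needed only for Theorems~\ref{thm:sym} and~\ref{thm:inv}. On closed diagrams our evaluation is the classical one behind the Gr\"obner bases of determinantal and ladder ideals~\cite{Nara,Stur,HT} and the bases of invariants of Baik and Rains~\cite{BR}. Lemma~\ref{lem:indep} is a variant of their results. Diagrams with unmatched vertices are used for spin groups by Koike~\cite{Koike}, and a module on involutions that mixes different numbers of fixed points was constructed by Lusztig and Vogan~\cite{LV}. Our proofs compare dimensions, and they do not provide explicit injections.

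\section{Open arc diagrams and switches}\label{sec:def}

The \emph{open arc diagram} of an involution $\pi$ of $[n]$ has a closed arc $\{i,j\}$ for each $2$-cycle and an open arc at each fixed point. Below, ``arc'' alone means a closed arc. We order permutations lexicographically, as words $\pi(1)\cdots\pi(n)$.

Theorems~\ref{thm:skew} and~\ref{thm:sym} are trivial for $k=1$, so we fix $k\geq2$. Let $V=\mathbb R^{k-1}$, with orthonormal basis $\varepsilon_1,\dots,\varepsilon_{k-1}$. The Clifford algebra $\Cl$ is generated by $V$ subject to
\begin{equation}\label{eq:cliff}
vv'=-v'v+2\langle v,v'\rangle .
\end{equation}
It has dimension $2^{k-1}$, and each $\varepsilon_i$ is invertible in it. To an involution $\pi$ with fixed points $f_1<\cdots<f_r$ we attach the multilinear map $e(\pi):V^n\to\Cl$ given by
\[
e(\pi)(v_1,\dots,v_n)=\Bigl(\prod_{i<\pi(i)}\langle v_i,v_{\pi(i)}\rangle\Bigr)\,v_{f_1}v_{f_2}\cdots v_{f_r}.
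\]
The scalar factor is the diagram with its open arcs removed. The other factors are the switches, read from left to right. Let $E_n$ be the span of the maps $e(\pi)$.

We write $v_1\wedge\cdots\wedge v_r=\frac1{r!}\sum_{s}\mathrm{sgn}(s)\,v_{s(1)}\cdots v_{s(r)}\in\Cl$, where $s$ ranges over the permutations of $[r]$. This element is zero when $r\geq k$. We need the following form of Wick's formula.

\begin{property}\label{ppt:wick}
We have $v_1\wedge\cdots\wedge v_r=\sum_\tau\pm\, e(\tau)(v_1,\dots,v_r)$. The sum is over all involutions $\tau$ of $[r]$, the signs depend only on $\tau$, and the identity has sign $+$.
\end{property}

\begin{proof}
One checks on basis vectors that
\[
v_1\wedge\cdots\wedge v_r=v_1\,(v_2\wedge\cdots\wedge v_r)-\sum_{j=2}^r(-1)^j\langle v_1,v_j\rangle\,v_2\wedge\cdots\wedge\widehat{v_j}\wedge\cdots\wedge v_r .
\]
By induction, the first term gives the involutions fixing $1$, and the term of index $j$ gives those with the arc $\{1,j\}$.
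\end{proof}

For the rest of this section, patterns are taken in the full square.

\begin{lemma}\label{lem:indep}
The maps $e(\pi)$, for $\pi$ an involution of $[n]$ avoiding $\iota_k$, are linearly independent.
\end{lemma}

\begin{proof}
Let $\pi$ avoid $\iota_k$. Give $i$ the color $c(i)\in[k-1]$ equal to the length of the longest increasing sequence of points of $\pi$ ending at $(i,\pi(i))$. Transposition preserves the set of points, so $c(\pi(i))=c(i)$. Two points of the same color form a decreasing pair. Thus $\pi$ maps each color class onto itself and reverses its order. In particular, $\pi$ is the largest permutation that preserves every color class.

Now set $v_i=\varepsilon_{c(i)}$ for all $i$. At this tuple, $e(\rho)$ is nonzero exactly when $\rho$ preserves every color class. So $e(\pi)$ is nonzero there, and $e(\rho)$ vanishes there for all $\rho>\pi$. Hence $\pi$ cannot be the smallest involution appearing in a linear relation.
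\end{proof}

Decreasing sequences in an involution can be made symmetric, as follows.

\begin{lemma}\label{lem:nest}
Let $B$ be a decreasing sequence of $m\geq1$ points of an involution $\pi$, with at least as many points above the diagonal as below it. Let $(x,y)$ be its first point. Then $x\leq y$, and there is a set $U\subseteq[x,y]$ with $|U|\geq m$ which $\pi$ maps onto itself, reversing its order.
\end{lemma}

\begin{proof}
The points of $B$ above the diagonal come first, and they form nested arcs. At most one point of $B$ is on the diagonal, and it is a fixed point lying under all these arcs. Let $U$ consist of the endpoints of the arcs, together with this fixed point if it exists.
\end{proof}

The hypothesis of Lemma~\ref{lem:nest} holds for $B$ or for its transpose. We can now show that the same space has a second basis.

\begin{proposition}\label{prop:basis}
The maps $e(\pi)$, for $\pi$ an involution of $[n]$ avoiding $\delta_k$, form a basis of $E_n$.
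\end{proposition}

\begin{proof}
By the Robinson--Schensted correspondence and transposition of tableaux, as many involutions avoid $\delta_k$ as avoid $\iota_k$. In view of Lemma~\ref{lem:indep}, it is enough to prove that the given maps span $E_n$. We show that if $\pi$ contains $\delta_k$, then $e(\pi)$ is a linear combination of maps $e(\rho)$ with $\rho<\pi$.

By Lemma~\ref{lem:nest}, $\pi$ reverses a set $U$ with $|U|\geq k$. Let $c$ be the middle element of $U$ if $|U|$ is odd, and a half-integer between its two middle elements otherwise. Let $F$ be the set of fixed points of $\pi$ outside $U$. Taking all products in increasing order, we have
\begin{equation}\label{eq:zero}
\Bigl(\prod_{i<\pi(i),\ i\notin U}\langle v_i,v_{\pi(i)}\rangle\Bigr)
\Bigl(\prod_{f\in F,\ f<c}v_f\Bigr)\Bigl(\bigwedge_{u\in U}v_u\Bigr)\Bigl(\prod_{f\in F,\ f>c}v_f\Bigr)=0 .
\end{equation}
Expand the wedge by Property~\ref{ppt:wick}, which gives one term for each involution $\tau$ of $U$. In each term, sort the switches by applying~\eqref{eq:cliff} to adjacent factors that are out of order. The only such pairs consist of some $u\in U$ and some $f\in F$ lying strictly between $u$ and $c$, and sorting creates no other inversion.

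Equation~\eqref{eq:zero} thus becomes a linear relation between maps $e(\rho)$. Each $\rho$ agrees with $\pi$ outside $U\cup F$. Its arcs in $U\cup F$ are the arcs of $\tau$, together with some arcs $\{u,f\}$ of the kind just described. The involution $\rho=\pi$ arises only from $\tau=\pi|_U$. No sorting is needed in that term, so its coefficient is $\pm1$.

Let $\rho\neq\pi$ appear in the relation, and call $z$ \emph{changed} if $\rho(z)\neq\pi(z)$. The set of changed vertices is stable under both $\pi$ and $\rho$. Each changed element of $F$ lies between $c$ and a changed element of $U$. So if $u$ is the smallest changed element of $U$, all changed vertices lie in $[u,\pi(u)]$. The first difference between $\rho$ and $\pi$ is therefore at $u$, and $\rho(u)<\pi(u)$.
\end{proof}

In particular, $\dim E_n$ is the number of standard Young tableaux of size $n$ and height at most $k-1$. When $k-1$ is even, this is the number of type D walks in~\cite{CFLM}.

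\section{Proof of Theorem~\ref{thm:skew}: Closed Diagrams}\label{sec:closed}

\subsection{Transversals}

Let $S\subseteq[n]^2$ be a skew shape. To a permutation $w$ of $[n]$ we associate the involution $\pi_w$ of $[2n]$ with arcs $\{x,2n+1-w(x)\}$. Writing $v'_y=v_{2n+1-y}$, we have
\[
e(\pi_w)=\prod_{x=1}^n\langle v_x,v'_{w(x)}\rangle .
\]
Let $d$ be the dimension of the span of these maps, as $w$ ranges over the transversals of $S$.

The points of $\pi_w$ form two blocks, one northwest of the other. The first is $w$ turned upside down, and the second is the transpose of the first. Hence $\pi_w$ avoids $\iota_k$ if and only if $w$ avoids $\delta_k$. A transversal with no occurrence of $\delta_k$ in $S$ has none in the full square, so Lemma~\ref{lem:indep} gives $\Tr(S,\delta_k)\leq d$.

Suppose now that a transversal $w$ has an occurrence of $\iota_k$ in $S$, in columns $x_1<\cdots<x_k$. As $\dim V<k$, we have
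\[
\det\bigl(\langle v_{x_i},v'_{w(x_j)}\rangle\bigr)_{1\leq i,j\leq k}=0 .
\]
Multiply this identity by the remaining factors of $e(\pi_w)$. It then expresses $e(\pi_w)$ through the maps $e(\pi_{w'})$, where $w'\neq w$ is obtained by rearranging the values $w(x_1)<\cdots<w(x_k)$. Each $w'$ is larger than $w$. It is also a transversal of $S$, because the bounding rectangle of the occurrence lies in $S$. By downward induction, the transversals with no occurrence of $\iota_k$ in $S$ suffice to span. Hence $d\leq\Tr(S,\iota_k)$, and Theorem~\ref{thm:skew} follows.\qed

\subsection{Extension to integer fillings}

A \emph{filling} $M$ assigns a nonnegative integer to each cell of $S$. Occurrences of patterns are formed by nonzero cells, in distinct rows and columns.

\begin{proposition}
Among the fillings of a skew shape $S$ with prescribed row and column sums, at least as many avoid $\iota_k$ as avoid $\delta_k$.
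\end{proposition}

\begin{proof}
Identify $M$ with the monomial $\prod z_{xy}^{M(x,y)}$, taken modulo the ideal of $k\times k$ minors of the generic matrix $(z_{xy})$. The monomials avoiding $\delta_k$ form a basis of the quotient ring~\cite{Stur,HT}. If $M$ has an occurrence of $\iota_k$ in $S$, the corresponding minor expresses $M$ through fillings of $S$ with the same row and column sums and a smaller value of $\sum xy\,M(x,y)$. We conclude as above.
\end{proof}

\section{Proof of Theorem~\ref{thm:sym}: Open Diagrams}\label{sec:open}

Let $S\subseteq[n]^2$ be a symmetric skew shape. We say that an involution \emph{fits} if it is a transversal of $S$. By symmetry,
\begin{equation}\label{eq:square}
(x,y)\in S\ \text{ and }\ x\leq y\quad\Longrightarrow\quad[x,y]^2\subseteq S .
\end{equation}
Proposition~\ref{prop:basis} supplies the independence. It remains to eliminate increasing occurrences without leaving $S$. We first choose a suitable endpoint on each arc of the occurrence.

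\subsection{Orienting an occurrence}

\begin{lemma}\label{lem:orient}
Suppose that $\pi$ fits and has an occurrence of $\iota_k$ in $S$. Then it has an occurrence $(x_1,y_1),\dots,(x_k,y_k)$ in $S$, listed from left to right, such that $[x_1,x_k]^2\subseteq S$ and, for some $t\in\{0,\dots,k\}$,
\[
y_i\leq x_i\ \text{ for } i\leq t,\qquad x_i<y_i\ \text{ for } i>t .
\]
\end{lemma}

\begin{proof}
Transposing the occurrence if necessary, we may assume $x_k\leq y_k$. Let $t$ be the largest index with $y_t\leq x_t$, or $0$ if there is none. For each $i<t$ with $x_i<y_i$, replace $(x_i,y_i)$ by $(y_i,x_i)$, which is also a point of $\pi$. The sequences $\max(x_i,y_i)$ and $\min(x_i,y_i)$ are strictly increasing, and the points of index at least $t$ do not move. So the new sequence is still increasing.

If the first point has not moved, the bounding rectangle is unchanged. If it has moved, all coordinates lie between the old value of $x_1$ and $y_k$, and~\eqref{eq:square} shows that the new rectangle lies in $S$. In both cases the new occurrence has $(x_1,y_k)\in S$ and $x_1\leq x_k\leq y_k$. Hence $[x_1,x_k]^2\subseteq S$ by~\eqref{eq:square}.
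\end{proof}

\subsection{Moving the switches inside the shape}

\begin{lemma}\label{lem:straight}
Suppose that $\pi$ fits and has an occurrence of $\iota_k$ in $S$. Then $e(\pi)$ is a linear combination of maps $e(\rho)$, where $\rho$ fits and $\rho>\pi$.
\end{lemma}

\begin{proof}
Take an occurrence as in Lemma~\ref{lem:orient}, and set $X=\{x_1,\dots,x_k\}$ and $J=[x_1,x_k]$. No arc of $\pi$ has both endpoints in $X$, since such an arc would give a decreasing pair. So for each $i$, either $x_i=y_i$ is a fixed point, or $y_i\notin X$.

\smallskip\noindent\textbf{Gathering the switches.}
For any involution $\rho$, the switches at the fixed points in $J$ are consecutive factors of $e(\rho)$. Let $e_J(\rho)$ be obtained by replacing their product with their wedge product. By Property~\ref{ppt:wick},
\begin{equation}\label{eq:gather}
e_J(\rho)=e(\rho)+\sum_{\rho'}\pm\,e(\rho'),
\end{equation}
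where $\rho'$ is obtained from $\rho$ by joining at least one pair of fixed points in $J$ into arcs. Each $\rho'$ is larger than $\rho$. If $\rho$ fits then so does $\rho'$, because $J^2\subseteq S$.

\smallskip\noindent\textbf{The relation.}
Antisymmetrize $e_J(\pi)$ in the $k$ vectors $v_x$, $x\in X$. The result is zero since $\dim V<k$. A permutation $s$ of $X$ contributes $\pm\,e_J(s\pi s^{-1})$, because the fixed points that it moves stay in $J$.

We have $s\pi s^{-1}=\pi$ exactly when $s$ moves only fixed points of $\pi$. The wedge product is alternating, so each such $s$ contributes $+e_J(\pi)$. Thus $e_J(\pi)$ is a linear combination of the maps $e_J(\rho)$ with $\rho=s\pi s^{-1}\neq\pi$.

Such a $\rho$ has the arc $\{s(x_i),y_i\}$ when $x_i\neq y_i$, and the fixed point $s(x_i)$ when $x_i=y_i$. Elsewhere it agrees with $\pi$. The cells $(s(x_i),y_i)$ lie in the bounding rectangle of the occurrence, and $J^2\subseteq S$. Hence $\rho$ fits. By~\eqref{eq:gather}, it only remains to prove that $\rho>\pi$.

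\smallskip\noindent\textbf{The order.}
Let $i$ be the smallest index with $\rho(x_i)\neq y_i$. The involutions $\rho$ and $\pi$ can differ only at the vertices $x_j,y_j$ with $j\geq i$. Their first difference is therefore at $\min(x_i,y_i)$.

If $y_i<x_i$, then $\rho(y_i)=x_j$ for some $j$. The choice of $i$ rules out $j\leq i$, so $\rho(y_i)>x_i=\pi(y_i)$.

If $x_i\leq y_i$, then $\rho(x_i)$ is either $x_i$ or some $y_j\notin X$. In the second case the choice of $i$ forces $j>i$, so $\rho(x_i)>y_i=\pi(x_i)$. The first case cannot happen. Indeed it implies $x_i<y_i$, hence $i>t$. The fixed points of $\pi$ in $X$ have index at most $t$, so they would all be fixed by $\rho$, along with $x_i$. But $\rho$ and $\pi$ have the same number of fixed points in $X$.
\end{proof}

Let $d$ be the dimension of the span of the maps $e(\pi)$ such that $\pi$ fits. Proposition~\ref{prop:basis} gives $\Inv(S,\delta_k)\leq d$. Lemma~\ref{lem:straight} and downward induction give $d\leq\Inv(S,\iota_k)$. This proves Theorem~\ref{thm:sym}.

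\section{Proof of Theorems~\ref{thm:layered} and~\ref{thm:inv}: Layered Patterns}\label{sec:patterns}

\subsection{Framing a pattern}

The next lemma is a two-sided form of the coloring argument of Babson and West~\cite{BW}, also used in~\cite{BWX}. Its first part is the known reason for studying skew shapes in this context~\cite{JK}. We include a proof because we need the decomposition that it provides.

\begin{lemma}\label{lem:frame}
Let $\alpha,\beta$ be patterns, possibly empty, and let $\tau,\tau'$ be nonempty patterns.
\begin{enumerate}
\item If $\Tr(S,\tau)\leq\Tr(S,\tau')$ for all skew shapes $S$, then the same holds for $\alpha\ominus\tau\ominus\beta$ and $\alpha\ominus\tau'\ominus\beta$.
\item If $\Inv(S,\tau)\leq\Inv(S,\tau')$ for all symmetric skew shapes $S$, then the same holds for $\alpha\ominus\tau\ominus\alpha^{-1}$ and $\alpha\ominus\tau'\ominus\alpha^{-1}$.
\end{enumerate}
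\end{lemma}

\begin{proof}
For a transversal $w$ of $S$, let $R(w)$ be the set of cells of $S$ that have an occurrence of $\alpha$ strictly to their northwest and an occurrence of $\beta$ strictly to their southeast. These are occurrences of $w$ in $S$, and an empty pattern imposes no condition. The set $R=R(w)$ is a skew shape. Looking at the two corners of the bounding rectangle, we see that $w$ has an occurrence of $\alpha\ominus\tau\ominus\beta$ in $S$ if and only if it has an occurrence of $\tau$ in $R$.

Define the \emph{class} of $w$ as the set of transversals $w'$ of $S$ having the same points as $w$ outside $R$. We claim that $R(w')=R$ for every such $w'$.

Take a cell of $R$ and an occurrence of $\alpha$ in $w$ to its northwest. If a point of this occurrence is in $R$, pass to an occurrence northwest of that point, and repeat. We end with an occurrence lying outside $R$, which also belongs to $w'$. The same applies to $\beta$, so $R\subseteq R(w')$. Conversely, an occurrence of $\alpha$ in $w'$ either belongs to $w$, or contains a point of $R$, which has an occurrence of $\alpha$ in $w$ to its northwest. The same applies to $\beta$, so $R(w')\subseteq R$.

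The classes therefore partition the transversals of $S$. Let $R'$ be obtained from $R$ by deleting the rows and columns of the points of $w$ outside $R$. The class of $w$ is in bijection with the transversals of $R'$, and $\Tr(R',\tau)$ of its elements avoid $\alpha\ominus\tau\ominus\beta$. Summing over the classes gives (1).

If $S$ is symmetric, $\beta=\alpha^{-1}$ and $w$ is an involution, then $R$ and $R'$ are symmetric. The involutions in the class correspond to the symmetric transversals of $R'$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:strict}
Let $k\geq2$, and let $\alpha=\alpha'\ominus\iota_i$ and $\beta=\iota_j\ominus\beta'$ with $i,j\geq1$. For $n\geq|\alpha|+|\beta|+k+3$, we have
\[
\Av_n(\alpha\ominus\delta_k\ominus\beta)<\Av_n(\alpha\ominus\iota_k\ominus\beta).
\]
If $\beta=\alpha^{-1}$, the same holds with $I_n$ in place of $\Av_n$.
\end{lemma}

\begin{proof}
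By Theorems~\ref{thm:skew} and~\ref{thm:sym}, every class in the previous proof satisfies the weak inequality. So we need only one class where it is strict.

Let $D_k$ be the square $[k+1]^2$ without the cells $(1,k+1)$ and $(k+1,1)$. An occurrence in $D_k$ of a pattern $\tau$ of length $k$ omits one point of the transversal. For its rectangle to miss both removed cells, that point must be $(1,1)$ or $(k+1,k+1)$. So the transversals of $D_k$ containing $\tau$ are $1\oplus\tau$ and $\tau\oplus1$. They are distinct for $\tau=\delta_k$ and equal for $\tau=\iota_k$, and in both cases they are involutions. It thus suffices to find a class with $R'=D_k$.

Start from a grid with columns $c_1<\cdots<c_{k+1}$ and rows $r_1<\cdots<r_{k+1}$, and put a point in each of its diagonal cells. Add an increasing sequence of points $p_0,\dots,p_i$, placed as follows:
\begin{itemize}
\item $p_0,\dots,p_{i-1}$ are left of $c_1$, and $p_i$ is between $c_1$ and $c_2$;
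\item $p_0$ is between $r_k$ and $r_{k+1}$, and $p_1,\dots,p_i$ are above $r_{k+1}$.
\end{itemize}
Add the transpose of this arrangement, with $j$ in place of $i$. Put $\alpha'$ northwest and $\beta'$ southeast of all these points. We now have $|\alpha|+|\beta|+k+3$ points. Append an increasing sequence to the northeast to obtain a permutation $w$ of size $n$. If $\beta=\alpha^{-1}$, then $w$ is an involution.

Every cell of the grid other than $(c_1,r_{k+1})$ has an occurrence of $\alpha$ to its northwest, formed by $\alpha'$ with either $p_0,\dots,p_{i-1}$ or $p_1,\dots,p_i$. The cell $(c_1,r_{k+1})$ has only $|\alpha|-1$ points to its northwest. The situation is symmetric for $\beta$ and $(c_{k+1},r_1)$. Finally, each point outside the grid has fewer than $|\alpha|$ points to its northwest or fewer than $|\beta|$ to its southeast. Hence $R'=D_k$.
\end{proof}

\subsection{Permutations}

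\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Turning permutations upside down, we have to compare $\delta_\ell=\delta_{a_1}\ominus\cdots\ominus\delta_{a_r}$ with $\iota_{a_1}\ominus\cdots\ominus\iota_{a_r}$. Replace the blocks $\delta_{a_i}$ by $\iota_{a_i}$ one at a time. By Theorem~\ref{thm:skew} and Lemma~\ref{lem:frame}(1), the number of avoiders never decreases. If $a_i\geq2$ for some $1<i<r$, we replace that block last. By Lemma~\ref{lem:strict}, this step is strict for $n\geq\ell+3$.

For the equality case we use the theorem of~\cite{BWX} that $\Av_n(\delta_a\oplus\tau)=\Av_n(\iota_a\oplus\tau)$ for all $a$, $\tau$ and $n$. We apply it to the first layer of $\sigma$, and then, after a half-turn, to the last one.
\end{proof}

\subsection{Involutions}

Here the outer blocks have to be replaced in pairs. For the full square, equivalences of this kind appear in~\cite{DJMR}.

\begin{lemma}\label{lem:pair}
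For every symmetric skew shape $S$, and all $k\geq1$ and $m\geq0$, we have
\[
\Inv(S,\delta_{2k+m})\leq\Inv(S,\iota_k\ominus\delta_m\ominus\iota_k).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be an involution that fits. Let $R(\pi)$ be the set of cells $(x,y)\in S$ such that $x<y$ and the square $[x+1,y-1]^2$ contains a decreasing sequence of $m$ points of $\pi$. The set $R=R(\pi)$ is a skew shape. We make two observations.

First, if $\pi$ has an occurrence of $\delta_k$ in $R$, then it contains $\delta_{2k+m}$. Indeed, we can add the transposes of these $k$ points, and a decreasing sequence of $m$ points under the innermost arc.

Second, if $\pi$ has an occurrence of $\iota_k\ominus\delta_m\ominus\iota_k$ in $S$, then it has an occurrence of $\iota_k$ in $R$. To see this, call the three blocks $A,B,A'$, and note that we are free to transpose the occurrence. If $m=0$, then $A$ lies northwest of $A'$, so the rectangle of $A$ is strictly above the diagonal or that of $A'$ is strictly below it. We may assume the former, and then the rectangle of $A$ lies in $R$. If $m\geq1$, we may assume that $B$ satisfies the hypothesis of Lemma~\ref{lem:nest}. That lemma shows that every cell of $S$ strictly northwest of the first point of $B$ is in $R$. Again the rectangle of $A$ lies in $R$.

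Let $X$ and $Y$ be the sets of left and right endpoints of the arcs $x<y$ of $\pi$ with $(x,y)\in R$. Define the class of $\pi$ as the set of involutions $\pi'$ obtained by matching $X$ to $Y$ in any way, using cells of $R$. We claim that $R(\pi')=R$.

If a decreasing sequence of $m$ points in $[x+1,y-1]^2$ uses an arc whose cell is in $R$, we can pass to such a sequence of $\pi$ under that arc. Repeating this, we end with one that uses no such arc, and so belongs to both $\pi$ and $\pi'$. This applies whether the initial sequence comes from $\pi$ or from $\pi'$, which proves the claim.

The classes thus partition the involutions that fit. Each class is in bijection with the transversals of the skew shape $R'$ obtained by restricting $R$ to the columns $X$ and the rows $Y$. By the first observation, at most $\Tr(R',\delta_k)$ of its elements avoid $\delta_{2k+m}$. By the second, at least $\Tr(R',\iota_k)$ of them avoid $\iota_k\ominus\delta_m\ominus\iota_k$ in $S$. We conclude by Theorem~\ref{thm:skew}.
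\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We prove by induction on $r$ that $\Inv(S,\delta_\ell)\leq\Inv(S,\sigma)$ for every symmetric skew shape $S$. The case $r=1$ is Theorem~\ref{thm:sym}, and the case $r=2$ is Lemma~\ref{lem:pair} with $m=0$. For $r\geq3$, write $\sigma=\iota_a\ominus\sigma'\ominus\iota_a$ with $|\sigma'|=m$. Then
\[
\Inv(S,\delta_\ell)\leq\Inv(S,\iota_a\ominus\delta_m\ominus\iota_a)\leq\Inv(S,\sigma),
\]
by Lemma~\ref{lem:pair}, and by Lemma~\ref{lem:frame}(2) together with the induction hypothesis.

Finally, suppose that $\sigma=\alpha\ominus\iota_k\ominus\alpha^{-1}$, where $\iota_k$ is the middle block, $k\geq2$, and $\alpha$ is nonempty. The pattern $\alpha\ominus\delta_k\ominus\alpha^{-1}$ is also of the form considered in the theorem. With Lemma~\ref{lem:strict}, this gives
\[
I_n(\delta_\ell)\leq I_n(\alpha\ominus\delta_k\ominus\alpha^{-1})<I_n(\sigma)\qquad\text{for } n\geq\ell+3 .\qedhere
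\]
\end{proof}

\end{document}
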